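# Necessary and sufficient conditions for the strong renewal theorem in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The strong renewal theorem (SRT) says that the potential of a lattice random walk is asymptotic to the potential density of its scaling limit. Caravenna and Doney characterized its validity in dimension one. In higher dimensions, where the question goes back to Ney–Spitzer (1966) and Williamson (1968), only sufficient conditions were known. We give necessary and sufficient conditions in every dimension. For centred walks whose limit density is positive at the origin, Markov-modulated or not, we also determine the potential up to constant factors at every lattice point. For multi-time renewal processes and walks with drift the criterion has a different form, and examples show that it must.

## 1. Introduction

Let $S_n$ be a random walk on $\mathbb Z^d$ with step law $F$, possibly Markov-modulated, and let $G(z)=\sum_n\mathbb P(S_n=z)$.

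This potential is the basic object of the multi-time renewal theory of Kordalis and Trevezas [KT]. They show that the joint law of the state and the vector age $v$ at a horizon $k$ is the potential at $k-v$ times a one-step survival probability. The local limit theorem for their field is therefore an SRT. Their limit theorems rely instead on scalar renewal theory for each coordinate, and they list heavy tails as an open direction.

The SRT can fail, because a few large steps may hit $z$ with abnormally high probability. The best previous results are the following.

* **Dimension one, index $\alpha<1$.** The SRT always holds for $\alpha>1/2$ [GL, Wi]. For $\alpha\le1/2$, Doney [Do] gave a local sufficient condition, and Caravenna and Doney [CD] found necessary and sufficient conditions.
* **Stable limits, $d\ge2$.** Williamson [Wi] proved the SRT for $\alpha>d/2$, and under a pointwise bound on $F$. Chi [Ch] and Berger [Be] weakened this bound. Berger also allowed drift and a different index in each coordinate.
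* **Finite variance, mean zero.** It suffices that $\mathbb E|X|^{d-2}<\infty$ for $d\ge5$, and $\mathbb E|X|^2\log^+|X|<\infty$ for $d=4$ [Uc].
* **Finite variance, nonzero mean.** The Ney–Spitzer theorem [NS] holds under a moment of order $\max(2,(d-1)/2)$ [St]. Guibourg and Hervé [GH] treat Markov chains under slightly higher moments.

To our knowledge, no general necessary and sufficient condition was known for $d\ge2$. Theorems 1, 3 and 4 provide such conditions.

The reduction to short paths and the use of big jumps are classical [GL, Do, Ch, CD]. Related conditions occur for stable processes in [BS, Wa]. Our new tool is to classify a path by the first scale at which boundedly many jumps explain its endpoint.

## 2. Results

### Setting

Let $(J_n,S_n)$ be a Markov-additive process on a standard Borel state space, with $S_0=0$, steps $X_n\in\mathbb Z^d$ and invariant state law $\pi$. Write $\mathbb P=\mathbb P_\pi$, and let $F$ be the law of $X_1$ under $\mathbb P$. We assume three conditions throughout.

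**(H1)** There are $C,L$ such that, for all states $x$, $\mathbb P_x\le C\mathbb P$ on $\sigma(X_1,X_2,\dots)$ and $\mathbb P_x(X_L=v)\ge F(v)/C$ for all $v$.

**(H2)** For each measurable $E$, uniformly in $x$ and $z$,
$$\mathbb P_x(S_n=z,J_n\in E)=\pi(E)g_n(z)+o(\|g_n\|_\infty).$$
Here $g$ is a continuous probability density vanishing at infinity, and one of two cases holds.

* *Centred case.* $g_n(z)=g(A_n^{-1}z)/\det A_n$, where $A_t=\operatorname{diag}(a_i(t))$ and $a_i$ is regularly varying with index $1/\alpha_i$, $\alpha_i\in(0,2]$. We require $Q:=\sum_i1/\alpha_i>1$.
* *Drift case.* $d\ge2$ and $g_n(z)=a(n)^{-d}g((z-n\mu)/a(n))$, where $\mu\ne0$ and $a$ is regularly varying with index $1/\alpha$, $\alpha\in(1,2]$. Also $\sup_n\mathbb E|(S_n-n\mu)/a(n)|^\beta<\infty$ for some $\beta>1$. Decompose $z=\ell(z)\mu+z^\perp$ orthogonally, and put $A_tz=t\ell(z)\mu+a(t)z^\perp$ and $Q=1+(d-1)/\alpha$.

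Take the norming functions continuous and strictly increasing on $[1,\infty)$. Let $\|z\|_t$ be the maximum norm of $A_t^{-1}z$. In the drift case this norm uses the basis formed by $\mu$ and an orthonormal basis of $\mu^\perp$. Put
$$B_t=\{z:\|z\|_t\le1\},\qquad \rho(z)=\min\{t\ge1:z\in B_t\},\qquad b(t)=t/\det A_t.$$

**(H3)** $F(B_t^c)\le C/t$.

For i.i.d. steps, all three conditions hold whenever $F$ is strongly aperiodic and attracted, with one of these normings, to a full stable or operator-stable law. See [Be, §§1–2] for the local limit theorem and tails, and [AG] for the moments. Renewal processes on $\mathbb N^d$ with all $\alpha_i<1$ belong to the centred case. Condition (H1) holds for every finite irreducible aperiodic modulating chain.

Fix $x$ and $E$ with $\pi(E)>0$. Let $G(z)=\sum_{n\ge0}\mathbb P_x(S_n=z,J_n\in E)$, and let $G_T$ be the sum over $n\le T$. The limiting potential density is
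$$u(\xi)=\int_0^\infty s^{-Q}g\big((s^{-1/\alpha_i}\xi_i)_i\big)\,ds\qquad\text{(centred)},$$
$$u(\xi)=\mathbf 1_{s>0}\,s^{1-Q}\int_{\mathbb R}g(s^{-1/\alpha}\xi^\perp+v\mu)\,dv,\quad s=\ell(\xi)\qquad\text{(drift)},$$
with $u(\infty)=0$.

A *target* is a sequence of pairs $(t,z)$ with $t\to\infty$ and $A_t^{-1}z\to\xi\in(\mathbb R^d\setminus\{0\})\cup\{\infty\}$. The *SRT holds along it* if
$$G(z)/b(t)\to\pi(E)u(\xi)<\infty.$$

A family of targets is *open* if it is preserved when $z$ is replaced by any lattice sequence $z'$ with $\|z'-z\|_t\to0$. There are two main examples.

* All targets with a given $\xi$. This gives the SRT in direction $\xi$.
* All targets with $t\sim\tau(z)$, where $\tau=\rho$ in the centred case and $\tau(z)=1\vee(|z|/|\mu|)$ in the drift case. This gives the *uniform SRT*. Every sequence $z\to\infty$ has a subsequence of this kind.

The scales $M,N$ range over $\{1,2,4,\dots\}$. A quantity $f_M(z)$ is *negligible* along a target if $f_M(z)=o(b(t))$ whenever $M=o(t)$. Equivalently,
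$$\lim_{\delta\to0}\limsup_{t\to\infty}\max_{M\le\delta t}f_M(z)/b(t)=0.$$

### The potential in terms of finitely many steps

Put $K=\lfloor Q\rfloor-1$, $F_N=F\mathbf 1_{B_N^c}$, $F_N^{*0}=\delta_0$, and
$$h_N(z)=b(N)\sum_{k=0}^K N^kF_N^{*k}(z+B_N).$$

**Theorem 1.**

(a) $G(z)\le C\sum_Nh_N(z)$ for all $z$. The SRT holds along every target along which $\sum_{N\le M}h_N(z)$ is negligible.

(b) In the centred case with $g(0)>0$,
$$G(z)\asymp\sum_Nh_N(z)\qquad\text{for all }z\in\mathbb Z^d,$$
and the SRT holds along a target **if and only if** $\sum_{N\le M}h_N(z)$ is negligible along it.

(c) In all cases, if the SRT holds on an open family, then $h_M(z)$ is negligible on that family.

Part (b) covers all symmetric stable limits and all centred $\alpha$-stable limits with $\alpha\in(1,2]$. For $Q<2$ the condition in (a) is automatic. For $d=1$, $K$ is the number of jumps in the criterion of [CD].

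**Corollary 2.** In the centred case with $g(0)>0$, the uniform SRT holds if and only if $\sum_{N\le M}Nb(N)F(z+B_N)$ is negligible for $t\sim\rho(z)$.

In particular, take a strongly aperiodic walk with mean zero and finite covariance $\Gamma$ in dimension $d\ge5$. Its Green function is asymptotic to that of Brownian motion with covariance $\Gamma$ if and only if
$$\sum_{|w|\le|z|/2}F(z-w)(1+|w|)^{4-d}=o(|z|^{2-d}).$$
For $d=4$, replace $(1+|w|)^{4-d}$ by $\log(|z|/(1+|w|))$.

### Renewal processes and walks with drift

When the limit is confined to a cone, or there is a drift, parts (a) and (c) differ by a sum over scales. The next theorem closes this gap for i.i.d. steps.

Let $I_1=\{0,1\}$, let $I_N=[N,2N)$ for $N>1$, and put $p_N(w)=\sum_{n\in I_N}\mathbb P(S_n=w)$. For a function $f$ on $\mathbb Z^d$, let $[f]_N$ be the infimum of the total masses of measures $\nu$ on $\mathbb Z^d$ satisfying
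$$|f(w)|\le b(N)\,\nu(w+B_N)\quad\text{for all }w.$$
Call functions $\omega_N\ge0$ *admissible* if $\sum_N[p_N-\omega_N]_N<\infty$.

**Theorem 3.** Let the steps be i.i.d. and let $(\omega_N)$ be admissible. The SRT holds on an open family if and only if
$$W_M(z)=\sum_{k=1}^K\sum_{w\in B_M}F_M^{*k}(z-w)\sum_{N\le M}N^k\omega_N(w)$$
is negligible on that family. For the uniform SRT, only the term $k=1$ is needed.

The kernels can be chosen explicitly. Write $\varphi_\Sigma$ for the centred normal density with covariance $\Sigma$.

**Theorem 4.** Let the steps be i.i.d. and strongly aperiodic.

(a) Suppose $d\ge3$, the mean is $\mu\ne0$, and the covariance $\Gamma$ is finite. Put $Y=X-\mu$ and $\Gamma_n=\mathbb E[YY^{\mathsf T};|Y|\le\sqrt n]$, replaced by $\Gamma$ when singular. Then $\omega_N(w)=\sum_{N\le n<2N}\varphi_{n\Gamma_n}(w-n\mu)$ is admissible. With $t=|z|/|\mu|$, the Ney–Spitzer formula
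$$G(z)=t^{-(d-1)/2}\Big(\mathbf 1_{\ell(z)>0}\int_{\mathbb R}\varphi_\Gamma(z^\perp/\sqrt t+v\mu)\,dv+o(1)\Big),\qquad z\to\infty,$$
holds if and only if
$$U(z):=\sum_{1\le n\le t/2}n\,\mathbb E\,\varphi_{n\Gamma_n}(z-n\mu-X)=o(t^{-(d-1)/2}).$$

(b) Suppose the error in (H2) is $O(\|g_n\|_\infty(\log n)^{-r})$ for every $r$. Then $\omega_N=\sum_{N\le n<2N}g_n$ is admissible in the centred case. In the drift case it is admissible after restriction to $\|w\|_N\le(\log N)^r$, for large $r$.

In particular, in the centred case with $Q>2$, the uniform SRT holds if and only if
$$\sum_{w\in B_M}F(z-w)\sum_{n\ge1}ng_n(w)\quad\text{is negligible for }t\sim\rho(z).\tag{$*$}$$

Part (a) assumes only a finite variance. Condition $(*)$ covers heavy-tailed renewal processes on $\mathbb N^d$, $d\ge2$.

**Theorem 5.**

(a) For $d\ge6$ there are two finite-variance laws on $\mathbb N^d$ with the same support and mean, equal outside a finite set, such that the uniform SRT holds for one and fails for the other.

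(b) For each $\alpha\in(0,1)$ there is a law on $\mathbb N^2$, attracted to an $\alpha$-stable law, that satisfies $(*)$ but not the uniform SRT.

Moment conditions, the criteria of [CD], and the criterion of Theorem 1(b) are unchanged when $F$ is replaced by a pointwise comparable law. By Theorem 5(a), no such condition can characterize the SRT for all multi-time renewal processes. Theorem 5(b) shows that the rate hypothesis in Theorem 4(b) cannot simply be omitted.

We do not treat non-lattice steps, $Q=1$, nonlinear centring at $\alpha=1$, or drift combined with unequal indices.

## 3. Preliminaries

Constants never depend on $x$, $z$ or the scales. The function $b$ is regularly varying with index $1-Q<0$. Potter's bounds give
$$c(t/s)^{1/3}\|z\|_t\le\|z\|_s\le C(t/s)^C\|z\|_t,\qquad1\le s\le t.\tag{1}$$

Cut a path at boundedly many deterministic times. By (H1) and the Markov property, the joint law of the pieces is at most a constant times the law of independent stationary pieces. We call this *decoupling*.

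**Lemma 6.** We have
$$\sum_{n\ge m}\mathbb P_x(S_n=z)\le Cb(m\vee1).\tag{2}$$
Let $\chi\ge0$ be bounded, continuous and zero near $0$. Define $u_\chi$ by inserting $\chi(s)$ in the formula for $u$. Then $u_\chi$ is continuous and vanishes at infinity, and, uniformly in $x,z$,
$$b(t)^{-1}\sum_n\chi(n/t)\mathbb P_x(S_n=z,J_n\in E)=\pi(E)u_\chi(A_t^{-1}z)+o(1).\tag{3}$$

*Proof.* Once (2) is known, it suffices to treat compactly supported $\chi$. In the centred case, (2) follows from (H2) and Karamata's theorem, and (3) is a Riemann sum.

In the drift case, on $\{S_n=z\}$ one half of the path deviates from its drift by at least $|z-n\mu|/2$. Decouple, apply Markov's inequality to that half, and apply (H2) to the other. This gives
$$\mathbb P_x(S_n=z)\le Ca(n)^{-d}\big(1+|z-n\mu|/a(n)\big)^{-\beta},\tag{4}$$
and hence $g(y)\le C(1+|y|)^{-\beta}$. The properties of $u_\chi$ follow by dominated convergence. Summing (4) over dyadic blocks gives (2).

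In (3), the terms with $|n-\ell(z)|>Ra(t)$ contribute $O(R^{1-\beta})$. By (H2), the others form a Riemann sum in $v=(\ell(z)-n)/a(\ell(z))$. Let $R\to\infty$. ∎

**Lemma 7.** The SRT holds along a target if and only if $G_M(z)$ is negligible along it.

*Proof.* Let $\chi_\delta$ equal $0$ on $[0,\delta]$ and $1$ on $[2\delta,\infty)$, and be linear in between. The difference between $G(z)$ and the sum in (3) lies between $G_{\delta t}(z)$ and $G_{2\delta t}(z)$. The numbers $u_{\chi_\delta}(\xi)$ are finite and increase to $u(\xi)$ as $\delta\downarrow0$. Both implications follow. ∎

Let $D_n(t,R)$ be the event that the first $n$ steps contain a run of consecutive steps, all in $B_t$, whose sum has $\|\cdot\|_t$-norm greater than $R$.

**Lemma 8.** The variables $\max_{m\le2t}\|S_m\|_t$ are tight, uniformly in $t$ and the initial state. For each integer $p\ge1$ there is $R$ such that, for $N\le M$, all $w$, and any fixed $c_0>0$,
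$$\mathbb P(D_{2N}(M,R))\le C(N/M)^p,\tag{5}$$
$$\sum_{c_0N\le n\le2N}\mathbb P(S_n=w,\ D_n(M,2R))\le Cb(N)(N/M)^p.\tag{6}$$

*Proof.* By (H2), and (H1) for small $n$, the variables $\|S_n\|_n$ are uniformly tight. The first assertion follows from (1) and Ottaviani's inequality, whose proof needs only the Markov property.

Let $\sigma_0=0$, and let $\sigma_{i+1}$ be the first $m>\sigma_i$ with $\|S_m-S_{\sigma_i}\|_t>s$. A run of steps in $B_t$ containing $j$ of these times has sum of norm at most $2s(j+1)+j$. The strong Markov property therefore gives the Hoffmann-Jørgensen type bound
$$\mathbb P_x\big(D_n(t,(2s+1)j)\big)\le\Big(\sup_y\mathbb P_y\big(\max_{m\le n}\|S_m\|_t>s\big)\Big)^j.\tag{7}$$

Take $n=2N$ and $t=\sqrt{NM}$, and choose $s$ so that the supremum is at most $1/2$. A step outside $B_t$ occurs with probability at most $CN/t$. By (1),
$$\mathbb P_x\big(\max_{m\le2N}\|S_m\|_M>1\big)\le CN/t+2^{-\lfloor c(M/t)^{1/3}\rfloor}\le C(N/M)^{1/2}.$$
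Now (7) with $t=M$, $s=1$ and $j=2p$ proves (5).

For (6) we may assume $N$ is large. Cover the range of $n$ by boundedly many intervals $[3m,4m]$ with $cN\le m\le N$. The first $2m$ and the last $2m$ steps cover the path, so one of these two blocks contains a run of norm greater than $R$. Decouple that block and apply (5) to it. Apply (2) to the remaining $n-2m\ge m$ steps. ∎

## 4. Proof of Theorem 1 and Corollary 2

### The upper bound

In the next proposition, $K$ may be any fixed nonnegative integer. Put $H_M=\sum_{k=0}^K(MF_M)^{*k}$. By (H3), its mass is bounded.

Call a scale $M$ *good* for a finite path if at most $K$ steps lie outside $B_M$ and the sum of the other steps lies in $B_M$. All sufficiently large scales are good.

**Proposition 9.** There is a power of two $\Lambda$ such that, for $N\le M$,
$$\sum_{n\in I_N}\mathbb P_x\big(S_n=z,\ M\text{ good, no good scale in }[N\vee\tfrac M\Lambda,M)\big)\le Cb(N)\Big(\frac NM\Big)^{K+1}H_M(z+B_M).$$

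*Proof.* Mark the $k\le K$ steps outside $B_M$. Their sum lies in $z+B_M$. The other steps form $k+1$ possibly empty pieces, whose lengths determine $n$ and the marked positions.

After decoupling, the marked values have total weight $F_M^{*k}(z+B_M)$. Fix these values. It suffices to bound the probability of the remaining event, summed over the lengths of the pieces, by
$$CN^kb(N)(N/M)^{K+1-k}.\tag{8}$$

We start with a basic estimate. With $j$ marked steps, the longest piece has length at least $N/(j+1)-1$. Sum over its length using (2), and over the other $j$ lengths trivially. The probability that the pieces have any prescribed total then sums to at most
$$CN^jb(N).\tag{9}$$
This proves (8) when $M<\Lambda N$.

Now let $M\ge\Lambda N$, where $\Lambda=\lambda^{K+2}$ and $\lambda$ is a large power of two. None of the scales $M_j=M/\lambda^j$, $1\le j\le K+2$, is good. There are two cases.

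*More than $K$ steps lie outside $B_{M/\Lambda}$.* Mark $K+1-k$ further such steps. By (H3), each has total weight at most $C/M$. Then (9) with $j=K+1$ gives (8).

*At most $K$ steps lie outside $B_{M/\Lambda}$.* By the pigeonhole principle, for some $j\le K+1$ no step lies in $B_{M_j}\setminus B_{M_{j+1}}$. Since $M_j$ is not good, the steps in $B_{M_{j+1}}$ have their sum outside $B_{M_j}$. They form at most $K+1$ runs. By (1), one run has $\|\cdot\|_{M_{j+1}}$-norm at least $c\lambda^{1/3}/(K+1)$.

Choose $\lambda$ so that this exceeds $2R$, with $R$ from Lemma 8 for $p=K+1$. The run lies within one piece. If that piece is the longest, use (6) in place of (2) in the proof of (9). Otherwise apply (5) to that piece. In both cases we obtain $CN^kb(N)(N/M)^{K+1}$, which implies (8). ∎

Return to $K=\lfloor Q\rfloor-1$, and fix $0<\varepsilon<K+2-Q$. Then
$$b(N)(N/M)^{K+1}\le C(N/M)^\varepsilon b(M)\qquad(N\le M).$$
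Classify the paths with $n\in I_N$ by their first good scale $M\ge N$, and sum over $N\le T$. This gives
$$G_T(z)\le C\sum_M(1\wedge T/M)^\varepsilon h_M(z).\tag{10}$$

Next let $M\ge\Lambda T$. Classify paths by their first good scale $M'\ge M$, and use $h_{M'}\le Cb(M')$. This gives
$$\sum_{n\le T}\mathbb P_x\big(S_n=z,\text{ no good scale in }[M/\Lambda,M)\big)\le C(T/M)^\varepsilon b(M).\tag{11}$$

Given $T=o(t)$, we can let $M/t\to0$ so slowly that
$$M\to\infty,\qquad M\ge\Lambda T,\qquad(T/M)^\varepsilon b(M)=o(b(t)).\tag{12}$$

### The lower bound

**Proposition 10.** There are lattice points $z_N$ with $\|z_N\|_N\le C$ such that
$$\sum_{N\le n\le CN}\mathbb P_x(S_n=z+z_N,\ J_n\in E)\ge c\,h_N(z)\qquad\text{for all }N,z.$$
In the centred case with $g(0)>0$, we may take $z_N=0$.

*Proof.* Fix $k\le K$ and put $m=K(L+N)$. Choose positions $0=i_0<i_1<\dots<i_k$ with gaps in $[L,L+N)$. There are $N^k$ choices. Choose values $y_j\notin B_N$ with $\sum_jy_j\in z+B_N$. By (H1), the event $\{X_{i_j}=y_j,\ 1\le j\le k\}$ has probability at least $c\prod_jF(y_j)$.

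Remove from this event the paths on which the other steps up to time $m$ have sum outside $RB_N$, or include more than $R$ steps outside $B_N$. By decoupling, Lemma 8 and (H3), the removed probability is at most $\eta(R)\prod_jF(y_j)$, where $\eta(R)\to0$ as $R\to\infty$. Fix $R$ with $\eta(R)<c/2$.

Each remaining path arises from at most $(R+K)^k$ choices. Hence
$$\mathbb P_x(\|S_m-z\|_N\le R+1)\ge cN^kF_N^{*k}(z+B_N).\tag{13}$$

Choose $\chi$ supported in $(1,2)$ and $\zeta$ with $u_\chi(\zeta)>0$. In the centred case with $g(0)>0$, take $\zeta=0$. Let $t=C_1N$, and let $z_N$ be a lattice point nearest to $A_t\zeta$.

If $C_1$ is large, then on the event in (13) the point $A_t^{-1}(z+z_N-S_m)$ is close to $\zeta$. By the Markov property at time $m$ and (3), the conditional expected number of visits to $E\times\{z+z_N\}$ during $[m+t,m+2t]$ is at least $cb(N)$. Multiply by (13) and sum over $k$. ∎

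**Proof of Theorem 1.** Letting $T\to\infty$ in (10) gives the upper bound. For $T=o(t)$ and $M$ as in (12), inequality (10) gives
$$G_T(z)\le C\sum_{N\le M}h_N(z)+o(b(t)).$$
Lemma 7 completes the proof of (a).

If $z_N=0$, sum Proposition 10 over $N\le M$. The time intervals have bounded overlap, so $\sum_{N\le M}h_N(z)\le CG_{CM}(z)$. With Lemma 7, this proves (b).

In general, $h_M(z)\le CG_{CM}(z+z_M)$, and $\|z_M\|_t\to0$ when $M=o(t)$. This proves (c). ∎

**Proof of Corollary 2.** Let $h_N^k$ be the $k$th term of $h_N$. For $N\le\delta\rho(z)$ with $\delta$ small, $h_N^0(z)=0$ and $h_N^1(z)=Nb(N)F(z+B_N)$. This gives necessity.

For sufficiency, we first show that
$$h_N^k(z)\le Cb(N\vee\rho(z))\qquad\text{for all }N,z\text{ and }1\le k\le K.\tag{14}$$
For $N\ge\delta\rho(z)$ this follows from (H3). Let $N<\delta\rho(z)$, with $\delta$ small. The case $k=1$ follows from the hypothesis.

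For $k\ge2$, one of the jumps has $\rho\ge c\rho(z)$. Fix the other jumps, with sum $y$. Then $\rho(z-y)\ge c'\rho(z)$, and summing over the large jump gives at most $h_N^1(z-y)\le Cb(\rho(z))$. The other jumps have bounded total weight. This proves (14).

Now let $t=\rho(z)$, $M=o(t)$ and $k\ge2$. Fix the large jump instead, and apply (14) to the others:
$$\sum_{N\le M}h_N^k(z)\le C\sum_{\rho(y)\ge ct}F(y)\sum_{N\le M}Nb\big(N\vee\rho(z-y)\big).$$
Choose $M'\ge M$ with $M'=o(t)$ and $Mb(M')=o(tb(t))$. By (H3), the terms with $\rho(z-y)>M'$ contribute $O(Mb(M')/t)=o(b(t))$.

For the other terms, the inner sum is at most $C\sum_{N\le M'}Nb(N)\mathbf 1_{B_N}(z-y)$. They contribute $o(b(t))$ by hypothesis. Theorem 1(a) now applies.

In the finite-variance case, $Nb(N)=N^{2-d/2}$, and summing over $N\ge\rho(w)$ gives the stated kernels. For fixed $\delta$, the range $\delta|z|\le|w|\le|z|/2$ contributes $O(|z|^{4-d}\mathbb P(|X|\ge|z|/2))=o(|z|^{2-d})$. So does adding a constant to the logarithm when $d=4$. ∎

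## 5. Proof of Theorems 3 and 4

The steps are now i.i.d.

**Lemma 11.** For some $\theta>0$ and all $R\ge1$,
$$[p_N]_N\le C,\qquad[p_N\mathbf 1_{\|\cdot\|_N>R}]_N\le CR^{-\theta}.$$

*Proof.* Apply Proposition 9 with $\lfloor Q\rfloor+1$ in place of $K$:
$$p_N(w)\le Cb(N)\sum_{M\ge N}(N/M)^{Q+1}H_M(w+B_M).$$
Cover $B_M\cap\mathbb Z^d$ by $C(M/N)^{Q+1/2}$ translates of $B_N$ centred in that set. This gives $p_N(w)\le b(N)\nu_N(w+B_N)$, where scale $M$ contributes mass at most $C(N/M)^{1/2}$ to $\nu_N$.

By (H3) and (1), $\int\|y\|_M^\theta H_M(dy)\le C$ for small $\theta$. Using (1) again and decreasing $\theta$, we get $\int\|y\|_N^\theta\nu_N(dy)\le C$. Markov's inequality gives the second bound. ∎

**Proof of Theorem 3.** Let $W^p$ denote $W$ with $\omega_N=p_N$. Put
$$\Theta_M(z)=\max\big\{b(N)N^kF_M^{*k}(z'+B_N):\ 1\le k\le K,\ N\le M,\ z'\in(z+2B_M)\cap\mathbb Z^d\big\}.$$
By Fubini's theorem, for $N\le M$ and $1\le k\le K$,
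$$N^k\sum_{w\in B_M}F_M^{*k}(z-w)|f(w)|\le[f]_N\,\Theta_M(z).\tag{15}$$
Admissibility therefore gives $|W_M-W_M^p|\le C\Theta_M$.

*Necessity.* Since $F_M\le F_N$ and the family is open, Theorem 1(c) shows that $\Theta_M$ is negligible. Write $p_N=p_N'+p_N''$, where $p_N'$ counts the paths whose steps all lie in $B_M$.

Into such a path of length $m\in I_N$, a list of $k$ steps outside $B_M$ can be inserted in $\binom{m+k}k\ge cN^k$ ways. The resulting path determines the insertion. Thus the $p'$ part of $W_M^p(z)$ is at most $CG_{2M+K}(z)$, which is negligible by Lemma 7.

For the other part, $p_N''\le2NF_M*(p_{N/2}+p_N)$, with $p_{1/2}=0$. By Lemma 11 and (H3), $[p_N'']_N\le CN/M$. By (15), this part is at most $C\Theta_M(z)$. Hence $W_M$ is negligible.

*Sufficiency.* By (3) and admissibility, for $N\ge N_0$ we have $\omega_N\ge cb(N)$ on a set $w_N+\eta B_N$. Here $\eta>0$ is fixed, $w_N\in\mathbb Z^d$, and $\|w_N\|_N\le C$. This set lies in $B_M$ when $N\le M/C_0$.

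For large $M$, every $N\le M$ is within a bounded factor of a scale $N'\in[N_0,M/C_0]$. Boundedly many lattice translates of $\eta B_{N'}$ cover $B_N\cap\mathbb Z^d$. Therefore
$$\Theta_M(z)\le C\max_{z'\in z+CB_M}W_M(z').$$
Since the family is open, $\Theta_M(z)$ and $W_M^p(z)$ are $o(b(t))$ whenever $M\to\infty$ and $M=o(t)$.

Given $T=o(t)$, choose $M$ as in (12). Consider the paths to $z$ of length at most $T$ for which a given $M'\in[M/\Lambda,M)$ is good. Since $z\notin B_{M'}$, they have between $1$ and $K$ steps outside $B_{M'}$. Choosing the positions of these steps bounds their contribution by $CW_{M'}^p(z)$. All other paths are covered by (11). Thus $G_T(z)=o(b(t))$, and Lemma 7 applies.

*The uniform case.* Let $W^1$ be the term $k=1$. In a term with $k\ge2$ and $M=o(t)$, some jump has $\tau\ge ct$. Fix the other jumps, with sum $y$. Then $\tau(z-y)\ge c't$. Since $(MF(B_M^c))^{k-1}\le C$, the term is at most
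$$C\sup\{W_M^1(z'):\tau(z')\ge c't\}.$$
This is $o(b(t))$ if $W^1$ is negligible on the uniform family. ∎

**Proof of Theorem 4(a).** Take $a(t)=\sqrt t$. As in [FKK], truncating the covariance makes the errors summable. Put
$$\epsilon_n=\mathbb E\big[|Y|^2\min(|Y|/\sqrt n,\ \sqrt n/|Y|)\big].$$
Then $\sum_N\epsilon_N\le C\mathbb E|Y|^2$. Also $\epsilon_n\asymp\epsilon_N$ for $N\le n<2N$, and $\epsilon_n\ge c/\sqrt n$.

Let $\zeta=e+i\vartheta$, where $e$ is a signed coordinate vector and $|\vartheta|_\infty\le\pi\sqrt n$. Taylor's formula gives, for large $n$,
$$m_n(\zeta):=\mathbb E\big[\exp(\zeta\cdot Y/\sqrt n);|Y|\le\sqrt n\big]=\exp\Big(\frac{\zeta^{\mathsf T}\Gamma_n\zeta}{2n}\Big)+O(|\zeta|^4\epsilon_n/n).$$

By strong aperiodicity, the differences of some finite subset of the support generate $\mathbb Z^d$. The terms from this subset give
$$|m_n(\zeta)|\le m_n(e)-c|\vartheta|^2/n\le\exp\big((C-c|\vartheta|^2)/n\big).$$
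Consequently $|m_n(\zeta)^n-\exp(\zeta^{\mathsf T}\Gamma_n\zeta/2)|\le C\epsilon_n|\zeta|^4\exp(-c|\vartheta|^2)$. Fourier inversion, with the best choice of $e$, yields
$$\Big|\mathbb P\big(S_n=w,\ \max_{j\le n}|X_j-\mu|\le\sqrt n\big)-\varphi_{n\Gamma_n}(w-n\mu)\Big|\le\frac{C\epsilon_n}{n^{d/2}}\exp\Big(-\frac{|w-n\mu|_\infty}{\sqrt n}\Big).$$

Summed over $n\in I_N$, the right side is at most $C\epsilon_Nb(N)\exp(-c\|w\|_N)$. The omitted paths contribute at most $2N(F\mathbf 1_{|\cdot-\mu|>\sqrt N})*(p_{N/2}+p_N)$. Since $N\,\mathbb P(|Y|>\sqrt N)\le\epsilon_N$, Lemma 11 gives $[p_N-\omega_N]_N\le C\epsilon_N$. This proves admissibility.

The displayed Ney–Spitzer formula is the uniform SRT. Since $W_M^1\le U$ for $M=o(t)$, the condition $U=o(b(t))$ is sufficient.

Conversely, assume the uniform SRT. Take $M\asymp t/\log t$ and $T=t/\log^3t$, and split $U(z)$ into four parts.

* The part with $n\le T$ and $z-X\in B_M$ is at most $2W_M^1(z)$.
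* The part with $n\le T$ and $z-X\notin B_M$ is $O(\exp(-c\log^2t))$.
* The part with $n>T$ and $|X|\le|z|/4$ is $O(\exp(-ct))$.
* The remainder is at most $Ctb(T)\,\mathbb P(|X|>|z|/4)=O(b(T)/t)$.

Each part is $o(b(t))$. ∎

**Proof of Theorem 4(b).** Let $\omega_N=\sum_{N\le n<2N}g_n$. The hypothesis gives
$$\Delta_N:=\|p_N-\omega_N\|_\infty/b(N)=O((\log N)^{-s})\qquad\text{for every }s.$$
In the drift case, one first uses (4) and the bound on $g$ to discard those $n$ for which $|n-\ell(w)|/a(N)$ exceeds a large power of $\log N$.

By Lemma 11,
$$[p_N-\omega_N\mathbf 1_{RB_N}]_N\le C(R^d\Delta_N+R^{-\theta}).$$
This is summable over dyadic $N$ when $R=(\log N)^r$ and $r$ is large.

In the centred case the cutoff can be removed. Indeed, $g$ is a full operator-stable density. Its Gaussian and bounded-jump part has a Schwartz density, because its characteristic function and all its derivatives decay at a stretched exponential rate. The remaining compound Poisson part has a moment of some order $\theta'>0$. Hence $[g_n\mathbf 1_{\|\cdot\|_N>R}]_N\le CR^{-\theta'}/N$ for $N\le n<2N$. The additional error is summable for large $r$.

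Finally, $(*)$ implies that $W^1$ is negligible. Conversely, if $Q>2$ and $M=o(t)$, the expression in $(*)$ is at most $2W_M^1(z)+Ch_M(z)$. Apply Theorems 3 and 1(c). ∎

## 6. Proof of Theorem 5

**(a)** We place extra mass along an iterated-logarithm curve. Here $Q=(d+1)/2$ and $b(t)=t^{1-Q}$. Let $\mu=(2,\dots,2)$, let $e\perp\mu$ be a unit vector, and put $t_i=2^{i^2}$ and $z_i=t_i\mu$. For $2^i\le N\le4^i$, set
$$V_{i,N}=\mathbb Z^d\cap\big(4N\mu+\sqrt{12N\log i}\;e+B_N\big),$$
and define
$$F^\circ=\sum_{i\ge i_0}i^{-1/4}b(t_i)\sum_{2^i\le N\le4^i}N^{-2}\mathbf 1_{z_i-V_{i,N}}.$$

Note that $|V_{i,N}|\asymp N^Q$. Since $d\ge6$, the moments of $F^\circ$ up to order two tend to zero as $i_0\to\infty$.

For $\sigma^2\in\{1,3\}$, there is a strictly positive product law on $\{0,\dots,4\}^d$ with mean $\mu$ and covariance $\sigma^2I$. The monomials of degree at most two are linearly independent on this cube. So for large $i_0$ we can perturb that law, keeping it positive, so that its sum with $F^\circ$ is a probability law with mean $\mu$ and covariance $\sigma^2I$. These are the two laws.

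Let $\kappa(w)=\sum_nn\varphi_{n\Gamma_n}(w-n\mu)$. Summing over dyadic blocks gives $\kappa(w)\le C\rho(w)^{2-Q}$. If $w$ is within $\|\cdot\|_N$-distance $o(1)$ of $V_{i,N}$, only the terms with $|n-\ell(w)|\le N^{2/3}$ matter. As $i\to\infty$, they give
$$\kappa(w)=N^{2-Q}\,i^{-6/(\sigma^2s)+o(1)},\qquad s=\ell(w)/N\in[3-o(1),5+o(1)].\tag{16}$$

If $\sigma^2=3$, summing (16) over the $i+1$ scales gives
$$U(z_i)/b(t_i)\ge i^{-1/4+1-2/3+o(1)}\to\infty.$$
By Theorem 4(a), the uniform SRT fails.

If $\sigma^2=1$, put $T_N(v)=N^{-2}\sum_{w\in V_{i,N}}\kappa(v+w)$. The two estimates for $\kappa$ give:

* $T_N(v)\le C$ for all $v$;
* $T_N(v)\le i^{-6/5+o(1)}$ if $\rho(v)\le N/i$;
* $T_N(v)\le C(N/\rho(v))^{Q-2}$ if $\rho(v)\ge Ni$.

Only $O(\log i)$ scales fall outside the last two cases. Thus $\sum_NT_N(v)\le C\log i$, uniformly in $v$. Steps with $|X|\le|z|/4$ contribute $O(\exp(-ct))$ to $U(z)$. Hence
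$$U(z)\le O(\exp(-ct))+C\sum_{i:\,t_i\ge t/8}i^{-1/4}(\log i)\,b(t_i)=o(b(t)),$$
and the uniform SRT holds.

**(b)** Consider the cones $\mathcal C=\{0\le y_2\le y_1\}$ and $\mathcal D=\{0\le2y_1\le y_2\le3y_1\}$. Put $z_i=2^{i^2}(2,1)$. On $\mathbb N^2\setminus\{0\}$, let $F(y)$ be proportional to
$$|y|^{-2-\alpha}\Big(\mathbf 1_{\mathcal C}(y)+\frac1{\log\log(20+|y|)}\Big)+\sum_{i\ge1}\frac{|z_i|^{\alpha-2}}{\sqrt i}\,\frac{\mathbf 1\{z_i-y\in\mathcal D,\ 1\le|z_i-y|\le2^i\}}{|z_i-y|^{2\alpha}}.$$

With norming $n^{1/\alpha}$, this law is attracted to the stable law with Lévy density $c|y|^{-2-\alpha}\mathbf 1_{\mathcal C}(y)$. Thus $b(\rho(z))\asymp|z|^{\alpha-2}$, and $g$ vanishes outside $\mathcal C$.

A stable law in the plane with bounded spectral density satisfies $g(y)\le C(1+|y|)^{-2-\alpha}$ [Wa]. Therefore
$$\sum_nng_n(w)\le C(1+|w|)^{2\alpha-2}\mathbf 1_{\mathcal C}(w).$$

For $M=o(|z|^\alpha)$, the first part of $F$ contributes $O(|z|^{-2-\alpha}M^2)=o(|z|^{\alpha-2})$ to $(*)$. The second part contributes only if $|z|\sim|z_i|$ for some $i$, and then at most
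$$Ci^{-1/2}|z_i|^{\alpha-2}\sum|v|^{-2\alpha}(1+|w|)^{2\alpha-2}.$$
The sum is over lattice points $v\in\mathcal D\setminus\{0\}$ and $w\in\mathcal C$ with $w-v=z-z_i$. The cones meet only at $0$, so $|v|+|w|\asymp|z-z_i|$. Splitting according to which of $|v|,|w|$ is larger shows that the sum is bounded. Thus $(*)$ holds.

Now take $v\in\mathcal D$ with $2^{i/2}\le|v|\le2^i$, and $2\le n\le c|v|^\alpha$. Consider the paths to $z_i$ consisting of:

* one step equal to $z_i-v$;
* $n-2$ steps whose sum has norm at most $|v|/10$;
* one completing step.

The second event has probability at least $1/2$ when $c$ is small. The completing step lies in $\mathbb N^2$ and has probability at least $c|v|^{-2-\alpha}/\log i$. The two distinguished steps are the two largest, so no path is counted twice. Summing over their positions, over $n$ and over $v$ gives
$$\frac{G(z_i)}{|z_i|^{\alpha-2}}\ge\frac{c}{\sqrt i\,\log i}\sum_v|v|^{-2}\ge\frac{c\sqrt i}{\log i}\to\infty.$$
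The uniform SRT fails. ∎
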